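\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts}
\usepackage{amssymb, amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KG}{\mathrm{KG}}

\begin{document}

\title{Parity of Closed Words and Stable Kneser Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Meunier's conjecture that the $s$-stable Kneser graph on the
$k$-subsets of an $n$-cycle has chromatic number $n-s(k-1)$ for all $s\ge 2$
and $n\ge sk$. More generally, its $m$-fold chromatic number is $n-s(k-m)$ for
$1\le m\le k$. The case $s=3$ follows from a parity count, resembling Petrov's
proof of the cycle-plus-triangles theorem, and from a counterpart of this count
modulo 3. An elementary argument then shows that the conjecture is additive
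in $s$.
\end{abstract}

Our first statement is a parity result for words in a six-letter alphabet.
Graphs appear later, and the main result is Theorem~\ref{main}.

A \emph{state} is a triple $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ which lists the
elements of $\Z/3$ in some order. Its coordinates are called \emph{strands}.
Write $\sigma+c$ for the result of adding $c$ to each strand. Let $\tau$ swap
the first two strands, and let $g$ shift the strands cyclically. The six states
form two \emph{classes} of the form $\{\sigma,\sigma+1,\sigma+2\}$. The map
$\tau$ interchanges the classes, while $g$ acts as $+1$ on one class and as $-1$
on the other. In a \emph{jump} $\sigma\to\sigma'$ the $i$-th strand
\emph{advances} by the number $d_i\in\{0,1,2\}$ congruent to
$\sigma'_i-\sigma_i$. The \emph{cost} of the jump is $(d_1+d_2+d_3)/3$. It
equals 0 if $\sigma'=\sigma$, equals 2 if $\sigma'=\sigma+2$, and equals 1 for
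the other four states $\sigma'$.

Words $(\sigma^0,\dots,\sigma^j)$ in the alphabet of states are the
$j$-simplices of a contractible simplicial set $E$: a face deletes a letter and
a degeneracy repeats one. We use normalized chains, so a word with two equal
adjacent letters is zero. A \emph{twist} $\theta$ is one of the maps
$\sigma\mapsto\sigma+c$ or $\sigma\mapsto g^a\sigma$. Given a twist, we add to
the $j$ \emph{inner} jumps of a word the \emph{closing} jump
$\sigma^j\to\theta\sigma^0$. The cost of the word is the total cost of these
$j+1$ jumps. Deleting a letter does not increase the cost, so the words of cost
at most $M$ form a finite subcomplex $E^\theta_M$.

For the twist $\sigma\mapsto\sigma+h$, where $h\ge 0$ is an integer, let $b_i$
be the total advance of the $i$-th strand in all $j+1$ jumps. Then
$b_i\equiv h\pmod 3$, the sum $b_1+b_2+b_3$ is three times the cost, and deleting
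a letter does not increase any $b_i$. For this twist we define two subcomplexes,
both invariant under permutations of strands:
$$
Y_h=\{\max_i b_i\le h\}\ \subset\
X_h=\{\min_i b_i\le h \mbox{ and the cost is at most } h+3\}.
$$

\begin{theorem}\label{even}
Let $h$ be even, and let $w\in H^1(Y_h/\tau;\F_2)$ be the class of the double
cover $Y_h\to Y_h/\tau$. Then $w^h\ne 0$.
\end{theorem}

\begin{proof}
The case $h=0$ is clear, so let $h\ge 2$. Every state has a unique form
$$
\sigma(c,\varepsilon)=(c+\varepsilon,\ c+1-\varepsilon,\ c+2),\qquad
c\in\Z/3,\quad \varepsilon\in\{0,1\},
$$
and $\tau$ flips $\varepsilon$. Let $Z$ be the sum modulo 2 of the words
$$
\bigl(\sigma(c,\varepsilon_0),\ \sigma(c+1,\varepsilon_1),\ \dots,\
\sigma(c+h,\varepsilon_h)\bigr)
$$
over all $c$ and all sequences with $\varepsilon_h=\varepsilon_0$. In the jump
from $\sigma(c,\varepsilon)$ to $\sigma(c+1,\varepsilon')$ the strands advance by
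$1+\varepsilon'-\varepsilon$, $1-\varepsilon'+\varepsilon$ and $1$. The closing
jump is trivial. Hence $b_1=b_2=b_3=h$, and $Z$ is a chain in $Y_h$.

We check that $Z$ is a cycle. For $0<l<h$, the faces which omit the $l$-th
letter cancel under the involution flipping $\varepsilon_l$. The faces which
omit the last letter run once through all words
$(\sigma(c,\varepsilon_0),\dots,\sigma(c+h-1,\varepsilon_{h-1}))$, and so do the
faces which omit the first letter. These two sums cancel as well.

Since $Z$ is $\tau$-invariant and $\tau$ acts freely, taking one word from each
orbit gives a cycle in $Y_h/\tau$. Take the words with $\varepsilon_0=0$. The
class $w$ is represented by the cochain which equals 1 on an edge exactly when
$\varepsilon$ changes along it. So $w^h$ counts the words in which $\varepsilon$
changes at every step. As $h$ is even, there is one such word for each $c$.
Their number is 3, which is odd.
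\end{proof}

For odd $h$ the alternating words do not close up, and we work modulo 3 instead.
In the next two theorems and the corollary between them the coefficients are
$\F_3$.

\begin{theorem}\label{layer}
For every twist $\theta$ and every $M\ge 3$ we have
$H_j(E^\theta_M,E^\theta_{M-1})=0$ for $j\le M-2$.
\end{theorem}

\begin{proof}
Call a jump of cost 1 an \emph{arrow}, and call a word a \emph{walk} if all its
inner jumps are arrows. Four arrows leave each state $\sigma$, and their heads
are exactly the states with an arrow to $\sigma+2$. Call the walks
$(\sigma,\tau\sigma,\sigma+2)$ \emph{special}, and call a walk \emph{normal} if
it has no special subwalk. Two different special subwalks never share an arrow,
because $\tau\tau\sigma\ne\sigma+2$.

The relative chain complex is spanned by the words of cost exactly $M$, and its
differential keeps only the faces of cost $M$. Filter it by the cost
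$\kappa\in\{0,1,2\}$ of the closing jump. If deleting the first or the last
letter preserves the cost, then it raises $\kappa$. So in the associated graded
complex the ends of a word are fixed, its inner jumps have total cost
$\ell=M-\kappa$, and the only surviving faces replace two arrows
$\sigma\to\sigma'\to\sigma+2$ by one jump of cost 2.

Expand such a word to a walk with $\ell$ arrows by replacing each inner jump of
cost 2 with a special walk. Order the walks with given ends lexicographically,
making $\tau\sigma$ the largest successor of $\sigma$. A surviving face has the
same expansion if $\sigma'=\tau\sigma$, and a larger expansion otherwise. Filter
once more, by the expansion. The words with a given expansion are obtained by
contracting an arbitrary set of its special subwalks. If there is a special
subwalk, these words span an acyclic complex, namely the cone of the isomorphism
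which contracts the first one. Hence the part with given $\kappa$ has cohomology
only in degree $\ell$, and its dimension is the number of normal walks in this
part.

Identify cochains of degree $\ell$ with linear combinations of walks. The
coboundaries are spanned by the sums of four walks which differ only in the
middle letter of a subwalk $\sigma\to\sigma'\to\sigma+2$. These relations express
each non-normal walk through smaller walks. So the normal walks form a basis of
the cohomology.

It follows that the relative cohomology vanishes below degree $M-2$, and in
degree $M-2$ it is the kernel of the connecting map from $\kappa=2$ to
$\kappa=1$. Put $\eta\sigma=\theta\sigma+1$. The map $\eta$ permutes the arrows,
and a word starting at $\sigma$ has $\kappa=2$ exactly when it ends at
$\eta\sigma$. So an element of the kernel is a sum $\sum_\sigma f_\sigma$, where
$f_\sigma$ is a combination of normal walks with $M-2\ge 1$ arrows from $\sigma$
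to $\eta\sigma$. The connecting map prepends all possible arrows and, with a
sign, appends all possible arrows. Looking at the walks from $\sigma$ to
$\eta\sigma'$, we get for every arrow $\sigma\to\sigma'$ that
\begin{equation}\label{central}
(\sigma\to\sigma')\cdot f_{\sigma'}=\pm f_\sigma\cdot(\eta\sigma\to\eta\sigma')
\end{equation}
modulo coboundaries, where the dot means concatenation.

Exactly one arrow out of each state begins a special walk, and exactly one ends
a special walk. So for at least two of the four choices of $\sigma'$ the arrow
$\sigma\to\sigma'$ begins no special walk and the arrow
$\eta\sigma\to\eta\sigma'$ ends none. For such $\sigma'$ both sides of
\eqref{central} are combinations of normal walks, and therefore every walk in
$f_\sigma$ begins with $\sigma\to\sigma'$. A walk cannot begin with two different
arrows. Thus $f_\sigma=0$.
\end{proof}

\begin{corollary}
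For $M\ge 2$ the reduced homology of $E^\theta_M$ vanishes in degrees at most
$M-2$. The reduced homology of $X_h$ vanishes in degrees at most $h$.
\end{corollary}

\begin{proof}
Theorem~\ref{layer} gives $H_j(E,E^\theta_M)=0$ for $j\le M-1$, and $E$ is
contractible. This proves the first claim.

Now let $\theta$ be the twist $\sigma\mapsto\sigma+h$. A word of cost at most
$h+2$ has some $b_i\le h+2$, and then $b_i\le h$ because $b_i\equiv h\pmod 3$.
So $E^\theta_{h+2}\subset X_h\subset E^\theta_{h+3}$. A face which has the same
cost as the word has the same $b_1,b_2,b_3$. Hence the chain complex of
$(X_h,E^\theta_{h+2})$ is a direct summand of that of
$(E^\theta_{h+3},E^\theta_{h+2})$, and it has no homology in degrees at most
$h+1$. It remains to apply the first claim to $E^\theta_{h+2}$.
\end{proof}

It is convenient to view the point of the simplex $(\sigma^0,\dots,\sigma^j)$
with barycentric coordinates $(t_0,\dots,t_j)$ as the right-continuous step
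function on $[0,1)$ which takes the values $\sigma^0,\dots,\sigma^j$ on
consecutive intervals of lengths $t_0,\dots,t_j$. On a finite subcomplex the
topology is that of convergence in measure. We extend a point of $X_h$ to a
function on $\R$ by the rule $\sigma(t+1)=\sigma(t)+h$. Then the cost and the
numbers $b_i$ are sums over the jumps in one period. So the time shifts
$\sigma(t)\mapsto\sigma(t+t_0)$ act continuously on $X_h$, and they commute
with $g$.

Write $H_g^*$ for Borel equivariant cohomology with respect to the group
$\langle g\rangle$. For a point it is $\Lambda(v)\otimes\F_3[u]$, where
$\deg v=1$ and $u$ is the Bockstein of $v$. If a nonempty $g$-space has no
reduced homology in degrees at most $d$, then the monomials in $u,v$ of degree at
most $d+1$ which are nonzero for a point remain nonzero on this space. So the
corollary takes care of $X_h$ up to degree $h+1$. We need one degree more.

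\begin{theorem}\label{odd}
Let $h$ be odd and $q=(h+1)/2$. Then $vu^q\ne 0$ in $H^{h+2}_g(X_h)$.
\end{theorem}

\begin{proof}
We use induction on $h$. The time shifts give an action on $X_h$ of a circle $C$.
We take $C=\R/\Z$ if $3\mid h$, and $C=\R/3\Z$ otherwise. Let $\rho\in C$ be the
shift by $1/3$ in the first case and by $1$ in the second, so that $\rho$ has
order 3. Put $T=C\times\langle g\rangle$. Then
$H^*(BT)=\Lambda(v)\otimes\F_3[u,e]$, where $e$ generates $H^2(BC)$.

Suppose that $vu^q=0$ in $H^*_g(X_h)$. By the Gysin sequence of the circle bundle
between the two Borel constructions, $vu^q=ey$ for some $y\in H_T^h(X_h)$. By the
corollary $y$ comes from $H^h(BT)$. Since $h$ is odd, $y=vQ(u,e)$ for a
homogeneous polynomial $Q$. Therefore
\begin{equation}\label{relation}
vP(u,e)=0 \mbox{ in } H^*_T(X_h),\qquad P=u^q-eQ.
\end{equation}
The form $P$ is nonzero and has degree $q$. We show that it has more than $q$
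linear factors.

For $a\in\{0,1,-1\}$ let $F_a\subset X_h$ be the fixed set of $\rho g^a$. The
equivariant cohomology of $F_a$ for the subgroup
$\langle\rho g^a\rangle\times\langle g\rangle$ is
$\Lambda(v')\otimes\F_3[u']\otimes H^*_g(F_a)$. With a suitable sign of $e$, the
classes $v,u,e$ restrict to $v+av'$, $u+au'$, $u'$. Write
$P=\sum_j p_j(u-ae)^je^{q-j}$. Then \eqref{relation} restricts to
$$
\sum_j p_j\,(v+av')\,u^j(u')^{q-j}=0.
$$
So $p_jvu^j=0$ and $ap_ju^j=0$ in $H^*_g(F_a)$ for every $j$. We obtain two rules.

(i) If $a=\pm1$ and $u^{r-1}\ne 0$ on $F_a$, then $(u-ae)^r$ divides $P$.

(ii) If $vu^{r-1}\ne0$ on $F_0$, then $u^r$ divides $P$.

Assume first that $3\nmid h$, and let $a=\pm1$. Here $\rho$ acts as
$\sigma\mapsto\sigma+h$, so $\rho g^a$ fixes every function with values in the
class on which $g^a$ acts as $-h$. Up to the action of $g$, a word in this class
is given by its increments $[a_1|\dots|a_j]$, $a_l\in\{1,2\}$, and these symbols
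span the normalized bar complex of $\Z/3$. If $a_1+\dots+a_j\le h$, then
$b_i\le h+2$, hence $b_i\le h$, and the word lies in $F_a$. This covers all
symbols of length at most $q$ except the symbol $[2|\dots|2]$ of length $q$. The
latter occurs exactly once in the boundary of the symbol $[1|1|2|\dots|2]$ of
length $q+1$, so it can be removed from any cycle by adding a boundary. Thus
every homology class of $\Z/3$ of degree at most $q$ comes from $F_a/g$, and
$u^{\lfloor q/2\rfloor}\ne0$ on $F_a$. By (i), the form $P$ has at least
$2(\lfloor q/2\rfloor+1)>q$ linear factors, which is impossible.

Now let $h=3h'$, so that $h'$ is odd. Take a point of $E$, squeeze it to the
interval $[0,1/3)$, and extend it by the rule $\sigma(t+1/3)=g^{-a}\sigma(t)$.
This operation is continuous and commutes with $g$, and its result is fixed by
$\rho g^a$. It triples the cost taken with the twist $\theta=g^{-a}$.

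For $a=\pm1$ the three numbers $b_i$ of the result are equal, so the operation
maps $E^\theta_{h'}$ into $F_a$. The complex $E^\theta_{h'}$ is nonempty, since
it contains the one-letter words on which $\theta$ acts as $+1$. This settles
the case $h'=1$ of the claim that $u^{(h'-1)/2}\ne0$ on $F_a$, and for $h'\ge3$
the claim follows from the corollary.

For $a=0$ the twist is trivial and the operation triples each $b_i$. Suppose
that $h'\not\equiv2\pmod 3$. A word of cost at most $h'+1$ has some
$b_i\le h'+1$, and then $b_i\le h'$ because $3\mid b_i$. So $E^\theta_{h'+1}$ is
mapped into $F_0$, and $vu^{(h'-1)/2}\ne0$ on $F_0$ by the corollary. If
$h'\equiv2\pmod 3$, then $h'-2$ is a positive odd multiple of 3 and $X_{h'-2}$ is
mapped into $F_0$. In this case $vu^{(h'-1)/2}\ne0$ on $F_0$ by the induction
hypothesis.

By (i) and (ii), each of $u-e$, $u+e$, $u$ divides $P$ with multiplicity at least
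$(h'+1)/2$. But $3(h'+1)/2>(3h'+1)/2=q$, which is again impossible.
\end{proof}

We turn to colourings. Let $k\ge1$ and $n\ge sk$. A $k$-subset of $\Z/n$ is
\emph{$s$-stable} if all $k$ gaps between its cyclically consecutive elements are
at least $s$. The \emph{$s$-stable Kneser graph} $\KG_s(n,k)$ has these subsets
as vertices, and two of them are adjacent if they are disjoint. An
\emph{$m$-fold colouring}, $m\ge1$, gives each vertex a set of $m$ colours so
that adjacent vertices get disjoint sets. The least total number of colours is
denoted by $\chi_m$, and $\chi_1=\chi$ is the chromatic number.

\begin{corollary}
For all $m,k\ge 1$ and $n\ge3k$ we have $\chi_m(\KG_3(n,k))\ge n-3(k-m)$.
\end{corollary}

\begin{proof}
Put $h=n-3k$, and suppose that there is an $m$-fold colouring with $N\le h+3m-1$
colours. For $\sigma\in X_h$ and $x\in\Z$ let $\mu_i(x)$ be the proportion of the
times $t\in[(x-1)/n,x/n]$ at which $\sigma_i(t)\equiv x\pmod 3$. It is continuous
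in $\sigma$. It depends only on $x$ modulo $n$, because $n\equiv h\pmod 3$.
Also $\mu_1(x)+\mu_2(x)+\mu_3(x)=1$.

We claim that if $b_i\le h$, then $\mu_i=1$ on some 3-stable $k$-set. Lift
$\sigma_i$ to a nondecreasing function $\varphi\colon\R\to\Z$ whose jumps are the
advances of this strand, and put $p(x)=x-\varphi(x/n)$. Then $p(x)-p(x-1)\le 1$
and $p(x+n)=p(x)+3k'$, where $k'=(n-b_i)/3$ is an integer and $k'\ge k$. Let
$x_j$ be the least integer with $p(x_j)\ge 3j$. Necessarily $p(x_j)=3j$ and
$p(x_j-1)=3j-1$. So $\varphi$ is constant and congruent to $x_j$ on
$[(x_j-1)/n,x_j/n]$, that is, $\mu_i(x_j)=1$. Moreover $x_{j+1}\ge x_j+3$ and
$x_{j+k'}=x_j+n$. The set $\{x_1,\dots,x_k\}$ is as required.

For a colour $c$ let $\lambda_{i,c}$ be the largest of zero and the numbers
$\min_{x\in S}\mu_i(x)-1/2$, where $S$ runs over the vertices having the colour
$c$. The three sets $\{x:\mu_i(x)>1/2\}$ are disjoint, so for each $c$ at most
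one of $\lambda_{1,c},\lambda_{2,c},\lambda_{3,c}$ is positive. Let $\ell_i$ be
the $m$-th largest of the $N$ numbers $\lambda_{i,c}$. It is continuous on $X_h$,
and by the claim $\ell_i>0$ whenever $b_i\le h$. Consider the open sets
$$
U=\{\ell_1,\ell_2,\ell_3>0\},\qquad
V=\{\ell_1,\ell_2,\ell_3\mbox{ are not all equal}\}.
$$
We have $Y_h\subset U$ and $X_h=U\cup V$.

Let $K$ be the order complex of the poset of triples of disjoint sets of colours,
each of size at least $m$, ordered by componentwise inclusion. Permutations of
the three sets act freely on $K$, and $\dim K\le N-3m\le h-1$. For a point of $U$
and $0<y<\min_i\ell_i$, the sets $\{c:\lambda_{i,c}>y\}$, $i=1,2,3$, form such a
triple. As $y$ varies these triples form a chain. Weighting each triple by the
proportion of the $y$ which produce it, we get a continuous map $U\to K$ which
commutes with permutations of strands.

If $h$ is even, this map shows that $w^h=0$ on $Y_h/\tau$, contrary to
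Theorem~\ref{even}. If $h$ is odd, it shows that the class $vu^{(h-1)/2}$ of
degree $h$ vanishes on $U$. The functions $\ell_i$ map $V$ equivariantly to the
complement of the diagonal in $\R^3$. This complement retracts equivariantly to a
circle with a free action of $g$, so $u$ vanishes on $V$. Hence the product
$vu^{(h+1)/2}$ vanishes on $U\cup V=X_h$, contrary to Theorem~\ref{odd}.
\end{proof}

No more topology is needed for the remaining values of $s$.

\begin{theorem}\label{add}
Fix $k,m\ge1$. Suppose that the inequality
\begin{equation}\label{bound}
\chi_m(\KG_s(n,k))\ge n-s(k-m)\qquad\mbox{for all } n\ge sk
\end{equation}
holds for $s=s_1$ and for $s=s_2$. Then it holds for $s=s_1+s_2$.
\end{theorem}

\begin{proof}
Let $s=s_1+s_2$, and take an $m$-fold colouring of $\KG_s(n,k)$ with $N$ colours.
For $A\subset\Z/n$ let $\Gamma(A)$ be the set of colours which appear on the
vertices contained in $A$. Disjoint sets $A$ have disjoint sets $\Gamma(A)$.

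Call $A$ \emph{$s_i$-sparse} if every arc of $s$ consecutive residues contains at
most $s_i$ points of $A$. Then a $k$-subset of $A$ which is $s_i$-stable with
respect to the cyclic order of $A$ is $s$-stable in $\Z/n$. So for an
$s_i$-sparse set with $|A|\ge s_ik$ the hypothesis gives
\begin{equation}\label{sparse}
|\Gamma(A)|\ge|A|-s_i(k-m).
\end{equation}

Write out the cycles of the permutation $x\mapsto x+n$ of $\Z/s$ one after
another, and let $R$ consist of the first $s_1$ elements of this list. There is
at most one $x\in R$ with $x+n\notin R$, and there are equally many $x\notin R$
with $x+n\in R$. For $c\in\Z$ let $A_c\subset\Z/n$ be the image of
$$
\{x\in\Z:\ c<x\le c+n,\ \ x\bmod s\in R\},
$$
and let $B_c$ be the complement of $A_c$. Since $n\ge sk$, we have
$|A_c|\ge s_1k$ and $|B_c|\ge s_2k$. The sets $A_c$ and $A_{c+1}$ can differ only
in the point $c+1$. This point leaves the set for at most one residue of $c$
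modulo $s$, and enters it for equally many residues. Hence $|A_c|$ is either
constant or takes two consecutive values, and it has period $s$.

An arc of $s$ residues which can be represented by an interval inside $(c,c+n]$
contains exactly $s_1$ points of $A_c$. Any other arc is
$(c+n-j,c+n]\cup(c,c+s-j]$ for some $0<j<s$, and it contains
$$
s_1+|A_c|-|A_{c-j}|
$$
points of $A_c$. So $A_c$ is $s_1$-sparse whenever $|A_c|$ is minimal, and $B_c$
is $s_2$-sparse whenever $|A_c|$ is maximal. If $|A_c|$ is constant, we apply
\eqref{sparse} to $A_c$ and $B_c$ and get $N\ge n-s(k-m)$.

Now let $|A_c|$ take two values, and call $c$ \emph{low} or \emph{high}
accordingly. Suppose that $N\le n-1-s(k-m)$. If $c$ is low, $c'$ is high and
$|c-c'|=1$, then $A_c$ and $B_{c'}$ are disjoint and have $n-1$ points together.
By \eqref{sparse} the disjoint sets $\Gamma(A_c)$ and $\Gamma(B_{c'})$ contain at
least $N$ colours together, so they are complementary. If $c$ and $c+1$ are both
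low or both high, then $A_c=A_{c+1}$. Moving $c$ step by step, we conclude that
there is a single set $\Gamma$ of colours such that $\Gamma(A_c)=\Gamma$ for all
low $c$, and $\Gamma(B_c)$ is the complement of $\Gamma$ for all high $c$.

Choose an integer $x$ whose residue modulo $s$ is in $R$ while the residue of
$x+n$ is not. The set $S=\{x+s,x+2s,\dots,x+ks\}$ is a vertex of $\KG_s(n,k)$.
These integers lie in $(c,c+n]$ for $n-sk+s\ge s$ consecutive values of $c$. One
of these values is low, and $S\subset A_c$ for it. The same vertex is represented
by the integers $x+n+s,\dots,x+n+ks$, and in the same way $S\subset B_{c'}$ for
some high $c'$. Thus the colours of $S$ lie both in $\Gamma$ and in its
complement, which is impossible.
\end{proof}

For $s=2$ the inequality \eqref{bound} is known. Schrijver \cite{Sch} proved that
$\chi(\KG_2(n,k))=n-2k+2$ for $n\ge2k$, and Stahl \cite{St} proved that
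$\chi_{m+1}\ge\chi_m+2$ for every graph with an edge. For $s=3$ it is the last
corollary. Every $s\ge2$ is a sum of twos and threes, so Theorem~\ref{add} gives
\eqref{bound} for all $s\ge2$.

For the opposite inequality let $m\le k$. Regard each vertex as a subset of
$\{1,\dots,n\}$ and colour it by its $m$ smallest elements. Each of them is
followed by at least $k-m$ more elements with gaps at least $s$, so only the
colours $1,\dots,n-s(k-m)$ are used. This completes the proof of our main result.

\begin{theorem}\label{main}
Let $s\ge2$, $n\ge sk$ and $1\le m\le k$. Then $\chi_m(\KG_s(n,k))=n-s(k-m)$. In
particular,
$$
\chi(\KG_s(n,k))=n-s(k-1).
$$
\end{theorem}

The last formula was conjectured by Meunier \cite{M} as an extension of the
theorems of Lov\'asz \cite{L} and Schrijver. P.-A.~Chen \cite{C} proved it for
even $s$, in a paper which also treats $m$-fold colourings; Theorem~\ref{add}
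gives a short new proof of this case. For odd $s$ the formula was proved by
Jonsson \cite{J} when $s\ge5$ and $n$ is large enough in terms of $k$ and $s$,
and by Daneshpajouh and Oszt\'enyi \cite{DO} when $k=2$. Recently W.-C.~Chen,
Parker and Zerbib \cite{CPZ} proved it for $s=3$ and large $n$, and for $k=s=3$.
They also proposed a topological approach to the conjecture. Meunier's question
for hypergraphs of higher uniformity is not addressed here.

The scheme of Theorem~\ref{even} resembles that of Petrov \cite{P}: a redundant
family of sequences is cancelled by involutions until only a trivial family of
odd size is left. In
Theorem~\ref{odd} the part of the surviving family is played by the fixed points
of three symmetries of order 3. Restricting a relation to fixed sets in order to
find its linear factors is a standard method going back to Borel, see \cite{H}.
The complex $K$ is a variant of the homomorphism complexes of Lov\'asz, see
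\cite{BK}, and the description of simplices by step functions follows Drinfeld
\cite{D}. The first half of the proof of Theorem~\ref{layer} is Priddy's argument
\cite{Pr} for Koszul algebras. The second half is a twisted special case of the
fact that preprojective algebras of wild quivers have trivial centre \cite{CEG}.

\end{document}
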